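\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=3cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{float}

\floatstyle{ruled}
\newfloat{test}{htbp}{tst}
\floatname{test}{Test}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\xor}{\oplus}
\newcommand{\e}{\varepsilon}
\newcommand{\dom}{[\overline{n};d]}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\DS}{\mathit{DirectSum}}
\DeclareMathOperator{\dist}{dist}

\title{Direct Sum Testing: \\ A Short Proof of the General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

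\begin{abstract}
Dinur and Golubev (2019) proved that their $4$-query Square in a Cube test recognizes direct sums: the distance from $f:[n_1]\times\dots\times[n_d]\to\F$ to the nearest function $f_1(a_1)\xor\dots\xor f_d(a_d)$ is at most an absolute constant times the rejection probability. We give a short, self-contained proof, with the constant $8$. It uses only a union bound, the Cauchy--Schwarz inequality and the singular value decomposition of a matrix.

The idea is that two runs of the test add up to one run of the Diamond test, and that in $\pm1$ notation the Diamond test is the product test of quantum information theory. The latter has a simple analysis by induction on $d$, which we include in full.
\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$ and $\dom=[n_1]\times\dots\times[n_d]$. Points of $\dom$ and subsets of $[d]$ are always sampled uniformly and independently. The distance between two functions on $\dom$ is $\dist(f,g)=\Pr_a[f(a)\neq g(a)]$, and the distance from a function to a set is the distance to its nearest member.

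We write $\DS_{\dom}$ for the set of \emph{direct sums}, the functions $a\mapsto f_1(a_1)\xor\dots\xor f_d(a_d)$ with $f_i:[n_i]\to\F$. The problem is to tell these functions from those far from them, with a number of queries that depends neither on $d$ nor on the $n_i$.

David, Dinur, Goldenberg, Kindler and Shinkar~\cite{DDGKS} solved the symmetric version of the problem, in which all the $f_i$ coincide. Dinur and Golubev~\cite{DG} solved the general one. Their proof applies the linearity testing theorem of~\cite{BLR} on binary subcubes, and glues the resulting affine functions by a direct product testing theorem~\cite{DS,DD}. Bogdanov and Prakriya~\cite{BP} gave a $4$-query test for direct sums with values in any abelian group, and analyzed it through hypercontractivity of the binary erasure channel. Westover, Yu and Zheng~\cite{WYZ} showed that any affinity test may be used on the subcubes.

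Here is the test of~\cite{DG}. For $a,b\in\dom$ and $S\subseteq[d]$, let $a_Sb$ be the string obtained from $a$ by overwriting its coordinates in $S$ with those of $b$ (see Remark~\ref{rem:convention} on this convention).

\begin{test}[H]
\caption{The Square in a Cube test, for $f:\dom\to\F$.}\label{test:sic}
\begin{enumerate}
\item Sample $a,b\in\dom$ and $S,T\subseteq[d]$.
\item Accept iff $f(a)\xor f(a_Sb)\xor f(a_Tb)\xor f(a_{S\triangle T}b)=0$.
\end{enumerate}
\end{test}

Each $i\in[d]$ lies in an even number of the sets $S,T,S\triangle T$, so a direct sum is always accepted. We prove the converse, which is the main theorem of~\cite{DG}, with an explicit constant.

\begin{theorem}[Main]\label{thm:main}
For all $d,n_1,\dots,n_d\in\mathbb{N}$ and every $f:\dom\to\F$,
\[
\dist(f,\DS_{\dom})\le 8\cdot\Pr_{a,b,S,T}\left[f(a)\xor f(a_Sb)\xor f(a_Tb)\xor f(a_{S\triangle T}b)\neq0\right].
\]
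\end{theorem}

Our proof has no local decoding and no gluing. We add two runs of Test~\ref{test:sic} to get one run of the more symmetric Diamond test. If the Diamond test usually accepts $f$, then $(-1)^f$ is close in $L^2$ to a tensor product of $d$ \emph{real} vectors, and the signs of these vectors give the direct sum. Working over the reals lets us remove one coordinate at a time by an orthogonal decomposition, so that no error accumulates as $d$ grows.

The middle step comes from quantum information. The bias of the Diamond test on $f$ is exactly the probability that the product test~\cite{MKB,HM} accepts the state with amplitudes proportional to $(-1)^f$. Harrow and Montanaro~\cite{HM} proved that the product test is sound. Soleimanifar and Wright~\cite{SW} found a proof by induction, and Beckey, Jeronimo and Wu~\cite{BJW} sharpened it. Section~\ref{sec:product} is a shortened, real version of that induction. The contribution of this note is the link between the two testing problems, which we have not seen elsewhere, and the resulting proof of Theorem~\ref{thm:main}. None of the results cited above is assumed in the proof.

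\paragraph{Tensors of rank $1$.}
The map $f\mapsto(-1)^f$ preserves distances and takes direct sums to tensor products of $\pm1$ vectors. So, as in~\cite{DG}, the theorem has a multiplicative form.

\begin{corollary}
For every $h:\dom\to\{-1,1\}$ there are $s_i:[n_i]\to\{-1,1\}$ such that
\[
\dist(h,s_1\otimes\dots\otimes s_d)\le 8\cdot\Pr_{a,b,S,T}\left[h(a)\,h(a_Sb)\,h(a_Tb)\,h(a_{S\triangle T}b)\neq1\right].
\]
\end{corollary}

\paragraph{Structure of the Paper.}
Section~\ref{sec:sic} derives Theorem~\ref{thm:main} from an inequality for real tensors, and Section~\ref{sec:product} proves that inequality. Section~\ref{sec:further} lists two questions.

\section{Square in a Cube Test}\label{sec:sic}

We pass to the Diamond test in Subsection~\ref{subsec:diamond}, state the inequality for real tensors in Subsection~\ref{subsec:product}, and combine the two in Subsection~\ref{subsec:proof}. The following notation is used.
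\begin{itemize}
\item For real functions on a finite set, $\ip{p}{q}=\E_x p(x)q(x)$ and $\|p\|^2=\ip{p}{p}$.
\item $(p\otimes q)(x,y)=p(x)q(y)$. A \emph{real tensor product} is a function $u_1\otimes\dots\otimes u_d$ with $u_i:[n_i]\to\R$.
\item $\sigma_S(a,b)=(a_Sb,\,b_Sa)$. This is the permutation of $\dom\times\dom$ that exchanges $a_i$ and $b_i$ for all $i\in S$.
\end{itemize}

\subsection{The Diamond test}\label{subsec:diamond}

The next test was proposed at the end of~\cite{DG}; we take its name from~\cite{WYZ}.

\begin{test}[H]
\caption{The Diamond test, for $f:\dom\to\F$.}\label{test:diamond}
\begin{enumerate}
\item Sample $a,b\in\dom$ and $S\subseteq[d]$.
\item Accept iff $f(a)\xor f(b)\xor f(a_Sb)\xor f(b_Sa)=0$.
\end{enumerate}
\end{test}

\begin{lemma}\label{lem:diamond}
If Test~\ref{test:sic} rejects $f$ with probability $\e$, then Test~\ref{test:diamond} rejects $f$ with probability at most $2\e$.
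\end{lemma}

\begin{proof}
Write $\overline{T}=[d]\setminus T$. Run Test~\ref{test:sic} on $(a,b,S,T)$ and on $(b,a,S,\overline{T})$; each of these tuples is uniformly distributed. Since $b_{\overline{T}}a=a_Tb$ and $b_{S\triangle\overline{T}}a=a_{S\triangle T}b$, the two runs compute
\[
f(a)\xor f(a_Sb)\xor f(a_Tb)\xor f(a_{S\triangle T}b)
\qquad\text{and}\qquad
f(b)\xor f(b_Sa)\xor f(a_Tb)\xor f(a_{S\triangle T}b).
\]
Both vanish with probability at least $1-2\e$, and their sum is the expression in Test~\ref{test:diamond}.
\end{proof}

\subsection{The product test}\label{subsec:product}

For $h:\dom\to\R$ define
\[
P(h)=\E_{a,b,S}\,h(a)\,h(b)\,h(a_Sb)\,h(b_Sa)=\E_S\ip{h\otimes h}{(h\otimes h)\circ\sigma_S}.
\]
When $\|h\|=1$, this is the acceptance probability of the product test on the state $h$~\cite[Lemma~2]{HM}, although we need only the formula. The following is the real, homogeneous analogue of the upper bound in~\cite[Corollary~1.2]{BJW}. It is proved in Section~\ref{sec:product}.

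\begin{theorem}\label{thm:product}
Let $h:\dom\to\R$ and $\omega\ge0$. Suppose that $\ip{h}{u}^2\le\omega\|u\|^2$ for every real tensor product $u$. Then
\[
2P(h)\le\|h\|^4+\omega\|h\|^2.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

\begin{proof}
Let $\delta=\dist(f,\DS_{\dom})$, and let $\e$ and $\eta$ be the probabilities that Tests~\ref{test:sic} and~\ref{test:diamond}, respectively, reject $f$. Put $h=(-1)^f$, so that $\|h\|=1$ and $P(h)=1-2\eta$.

We check the hypothesis of Theorem~\ref{thm:product} with $\omega=1-\delta$. Let $u=u_1\otimes\dots\otimes u_d$ be a real tensor product. Negating $u_1$ if necessary, we may assume $\ip{h}{u}\ge0$. Write $u_i=(-1)^{g_i}|u_i|$ with $g_i:[n_i]\to\F$. Then $u=(-1)^g|u|$, where $g$ is the direct sum of the $g_i$. The set $A=\{a: f(a)=g(a)\}$ has density at most $1-\delta$, and $hu\le0$ outside $A$. By Cauchy--Schwarz,
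\[
0\le\ip{h}{u}\le\ip{\mathbf{1}_A}{|u|}\le\sqrt{1-\delta}\,\|u\|.
\]
Theorem~\ref{thm:product} now gives $2(1-2\eta)\le 1+(1-\delta)$. Together with Lemma~\ref{lem:diamond}, this yields
\[
\delta\le4\eta\le8\e. \qedhere
\]
\end{proof}

\begin{remark}
The bound $\delta\le4\eta$ says that the Diamond test is sound as well, as conjectured in~\cite{DG}. The analysis of this test in~\cite{WYZ} uses hypercontractivity and the theorem of~\cite{DG}, and its constant depends on the alphabet size. In view of~\cite{BP}, we do not claim priority for the existence of an absolute constant.
\end{remark}

\begin{remark}\label{rem:convention}
Test~\ref{test:sic} is the test analyzed in~\cite[Section~2]{DG}. The introduction of~\cite{DG} defines $a_Sb$ the other way round, with $S$ marking the coordinates taken from $a$. Theorem~\ref{thm:main} also holds under that reading, since the proof of Lemma~\ref{lem:diamond} applies verbatim and Test~\ref{test:diamond} is unchanged.
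\end{remark}

\section{Analysis of the Product Test}\label{sec:product}

It remains to prove Theorem~\ref{thm:product}. As in~\cite{SW}, we split off the first coordinate by a singular value decomposition, and as in~\cite{BJW}, we apply the induction hypothesis to every piece. We leave the pieces unnormalized, so that the same $\omega$ serves for all of them and there is nothing to optimize.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We use induction on $d$. If $d=1$, then $P(h)=\|h\|^4$, and the hypothesis with $u=h$ gives $\|h\|^4\le\omega\|h\|^2$, as required.

Let $d\ge2$. Write points as $a=(a_1,a')$, and view $h$ as a matrix with rows indexed by $a_1$ and columns by $a'$. Its singular value decomposition, with the singular values absorbed into the right factors, is
\[
h=\sum_j v_j\otimes h_j,
\]
where the $v_j:[n_1]\to\R$ are orthonormal and the $h_j:[n_2]\times\dots\times[n_d]\to\R$ are pairwise orthogonal. Put $\lambda_j=\|h_j\|^2$, so that $\sum_j\lambda_j=\|h\|^2$. For every real tensor product $u$ on the last $d-1$ coordinates,
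$\ip{h_j}{u}^2=\ip{h}{v_j\otimes u}^2\le\omega\|u\|^2$. Hence, by induction,
\begin{equation}\label{eq:ind}
2P(h_j)\le\lambda_j^2+\omega\lambda_j.
\end{equation}

Next we expand $P(h)$. Let $H_{jk}=h_j\otimes h_k$ and $S'=S\setminus\{1\}$. Then
\begin{align*}
h(a)\,h(b)&=\sum_{j,k}v_j(a_1)v_k(b_1)\cdot H_{jk}(a',b'),\\
h(a_Sb)\,h(b_Sa)&=\sum_{j,k}v_j(a_1)v_k(b_1)\cdot
\begin{cases}
H_{jk}(\sigma_{S'}(a',b')), & 1\notin S;\\
H_{kj}(\sigma_{S'}(a',b')), & 1\in S.
\end{cases}
\end{align*}
Multiply the two lines and take expectations. The functions $v_j\otimes v_k$ are orthonormal, and the event $1\in S$ has probability $\frac12$ and is independent of $S'$. So, with $G_{jk}=\frac12(H_{jk}+H_{kj})$,
\[
P(h)=\sum_{j,k}\E_{S'}\ip{H_{jk}}{G_{jk}\circ\sigma_{S'}}
=\sum_{j,k}\E_{S'}\ip{G_{jk}}{G_{jk}\circ\sigma_{S'}},
\]
where the second equality averages the terms $(j,k)$ and $(k,j)$, using $G_{jk}=G_{kj}$.

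In the last sum, the term $(j,j)$ equals $P(h_j)$. A term with $j\neq k$ is at most $\|G_{jk}\|^2$ by Cauchy--Schwarz, because $\sigma_{S'}$ is a permutation. Moreover $\|G_{jk}\|^2=\frac12\lambda_j\lambda_k$ in this case, because $H_{jk}$ and $H_{kj}$ are orthogonal and each has squared norm $\lambda_j\lambda_k$. With~\eqref{eq:ind} we conclude that
\[
2P(h)\le\sum_j\left(\lambda_j^2+\omega\lambda_j\right)+\sum_{j\neq k}\lambda_j\lambda_k=\|h\|^4+\omega\|h\|^2. \qedhere
\]
\end{proof}

\section{Further Directions}\label{sec:further}

We close with two questions.
\begin{enumerate}
\item What is the best constant in Theorem~\ref{thm:main}? It is at least $\frac83$. Indeed, the function $a_1a_2$ on $\{0,1\}^2$ is at distance $\frac14$ from the direct sums. Test~\ref{test:sic} rejects it exactly when $a,b$ differ in both coordinates and $S,T$ are distinct and nonempty, which has probability $\frac14\cdot\frac38$.
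\item Does the argument extend to functions with values in an arbitrary abelian group, the setting of~\cite{BP}? One can compose $f$ with each character of the group, but the tensor products found for different characters would then have to be made consistent.
\end{enumerate}

\end{document}
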